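\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}\,}
\def\R{{\mathbb R}}
\def\KK{{\mathcal K}}
\def\TT{{\mathcal T}}
\def\DD{{\mathcal D}}
\def\ii{{\bf i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Small Deviations of Weighted Stationary Processes\\
with Arbitrary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the logarithmic order of $L_2$-small deviation probabilities for
weighted stationary Gaussian processes with no assumption on the spectral
measure, and with constants independent of the process. The weight may be an
indicator, an exponential, a Gaussian or a stretched exponential function.
The key is a two-sided Weyl-type estimate for all eigenvalues of the covariance
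operator, in which the symbol is replaced by an explicit maximal function of
the spectral measure. On an interval the same answer holds in every $L_p$,
$p<\infty$, uniformly in the length of the interval.
\end{abstract}

\section{Introduction}

Consider a centered stationary Gaussian process $X$ on $\R$ with spectral
measure $\mu$, a weight $q\ge0$, and the small deviation function
\begin{equation}\label{phi}
  \varphi(\eps):=-\ln\P\Big(\int_\R q(t)|X(t)|^2dt\le\eps^2\Big).
\end{equation}
Background and applications can be found in the surveys \cite{LiSha,NP}.
Since $\mu$ determines the law of $X$, the basic problem is to read $\varphi$
off $\mu$.

Lifshits and Nazarov \cite{LN} found the asymptotics of $\varphi$ for power-type
spectra. They used the Weyl formula of Birman and Solomyak \cite{BS1}: if
$\mathfrak m$ is the spectral density, the number of eigenvalues of the
covariance operator exceeding $\lambda$ is equivalent to
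\begin{equation}\label{weyl}
  \frac1{2\pi}\,{\rm area}\,\{(t,\xi):\ 2\pi q(t)\mathfrak m(\xi)>\lambda\}.
\end{equation}
Regular rapidly decreasing densities were studied by Widom \cite{Wid} and, in the
context of small deviations, in \cite{AGKLS,AILZ}. For such densities
\eqref{weyl} may be wrong even in order, and for singular spectra it has no
meaning. For general $\mu$ there are Schatten-type estimates in terms of the
masses of unit intervals \cite{BKS,Roch}, which are adequate for power rates, and
various inequalities, see \cite{Web}. The general theorems of Kuelbs and Li
\cite{KL} and of Mourtada \cite{Mou} express Gaussian small deviations through
entropy and widths of a convex set; in a Hilbert norm they lead back to the
unknown eigenvalues. We know of no earlier matching bounds that are explicit in
$\mu$ and valid for all $\mu$.

Here we obtain such bounds. We show that \eqref{weyl} becomes true up to
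constants, {\it for every $\mu$ and every $\lambda$}, once the symbol is properly
redefined. For instance, if $q={\bf 1}_{[0,T]}$, the density has to be replaced by
\begin{equation}\label{mustar}
  \mu^*_T(\xi):=T\,\sup_{n\ge0}\ \min_{z_1,\dots,z_n\in\R}\
  \int\limits_{|x-\xi|\le\frac{n+1}T}\
  \prod_{j=1}^n\Big(\frac{T(x-z_j)}{2(n+1)}\Big)^2\mu(dx).
\end{equation}
The term $n=0$ is a local average of $\mu$. The other terms measure how far $\mu$
is, near $\xi$, from being carried by $n$ points.

Section \ref{s:eig} contains the eigenvalue estimate (Theorem \ref{t:eig}).
In Section \ref{s:sd} we deduce the main probabilistic results:
Theorem \ref{t:L2} (arbitrary spectrum, weighted $L_2$-norm),
Theorem \ref{t:dual} (arbitrary measure in place of the weight), and
Theorem \ref{t:Lp} (arbitrary spectrum, $L_p$-norms on an interval).
Section \ref{s:ex} applies them to fractal and atomic spectra and to self-similar
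processes. Standard facts used in the proofs are stated in the Appendix.

Our estimates do not give exact constants such as those of \cite{LN}. They do not
cover weights with power tails, and for the uniform norm a gap remains
(Proposition \ref{p:sup}).

The upper eigenvalue bound uses adaptive local polynomial approximation in the
spirit of \cite{BS0}. The lower one uses the trace argument known from proofs of
Landau's density theorem \cite{Lan,NO}. Bounding small deviations by finitely many
values of the process is also an old device; see \cite{Web} and Tsirelson's
argument in \cite{AILZ}.

The letters $c,C$ stand for positive constants that may change from line to line,
$a\asymp b$ means $ca\le b\le Ca$, and $|\cdot|$ applied to a set is its Lebesgue
measure.

\section{Eigenvalues of the covariance operator}\label{s:eig}

\subsection{Spectral representation and weights}

Let $X$ be a measurable, centered, mean-square continuous stationary process, real
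or complex. Then
\[
  K_X(s-t):=\E X(s)\overline{X(t)}=\int_\R e^{\ii(s-t)x}\mu(dx),
\]
where $\mu$ may be any finite measure on $\R$. For $0\le q\in L_1(\R)$ the
covariance operator of $\sqrt q\,X$ in $L_2(\R)$ is of trace class and factorizes as
\[
  \KK_q=\TT_q\TT_q^*,\qquad
  (\TT_q\phi)(t):=\sqrt{q(t)}\int_\R e^{\ii tx}\phi(x)\,\mu(dx),\quad \phi\in L_2(\mu).
\]
We denote its eigenvalues by $\lambda_1\ge\lambda_2\ge\dots$ and put
$N(\lambda):=\#\{n:\lambda_n>\lambda\}$.

We call a weight $q$ {\it admissible} if it is non-increasing on $(0,\infty)$,
$q(0+)=1$, $q(-t)\le q(t)$ for $t>0$, and the numbers
\[
  T_n:=\sup\{t>0:\ q(t)>e^{-n-1}\},\qquad n\ge0,
\]
are finite and satisfy $T_{2n+1}\le DT_n$ for some $D\ge2$. With
$\gamma:=\log_2D$, iteration gives
\begin{equation}\label{doub}
  T_n\le T_m\le D\Big(\frac{m+1}{n+1}\Big)^{\gamma}T_n,\qquad m\ge n.
\end{equation}
One can take $D=2$ whenever $q$ is log-concave on $(0,\infty)$ and tends to zero.
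This covers ${\bf 1}_{[0,T]}$ (with $T_n=T$), $e^{-at}{\bf 1}_{\{t>0\}}$ and
$e^{-at^2}$. The weights $e^{-|t|^\beta}$ are admissible for all $\beta>0$.
In this section $q$ is admissible and {\it all constants depend only on $D$}.

\subsection{The effective symbol}

For a compact interval $J$ and an integer $n\ge0$ let
\[
  h_n(J):=\min_{z_1,\dots,z_n\in\R}\int_J\
  \prod_{j=1}^n\Big(\frac{x-z_j}{|J|}\Big)^2\mu(dx),\qquad h_0(J)=\mu(J).
\]
Placing $n-m$ of the points at the center of $J$ we get
\begin{equation}\label{hmon}
  h_n(J)\le4^{m-n}h_m(J),\qquad 0\le m\le n.
\end{equation}
Put $r_n:=(n+1)/T_n$ and $J_n(\xi):=[\xi-r_n,\xi+r_n]$. The {\it effective symbol} is
\[
  \sigma(t,\xi):=T_0\,\sup\big\{h_n(J_n(\xi)):\ n\ge0,\ T_n>t\big\},
  \qquad t>0,\ \xi\in\R,
\]
with $\sup\emptyset=0$. It is a Borel function, since the $z_j$ may be restricted to
rationals. The substitute for \eqref{weyl} is
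\[
  V(\lambda):={\rm area}\,\{(t,\xi):\sigma(t,\xi)>\lambda\}
  =\int_\R\tau_\lambda(\xi)\,d\xi,
\]
where $\tau_\lambda(\xi)$ is the largest $T_n$ such that
$T_0h_n(J_n(\xi))>\lambda$, and is zero if there is no such $n$. By \eqref{hmon}
only finitely many $n$ compete. For $q={\bf 1}_{[0,T]}$ we have
$\sigma(t,\xi)=\mu_T^*(\xi){\bf 1}_{\{t<T\}}$, with $\mu_T^*$ from \eqref{mustar}.

The next lemma explains the role of $h_m$: it controls the cost of recovering
derivatives of a function from its values on the spectrum.

\begin{lem}\label{l:rec}
Let $J=[\xi-r,\xi+r]$, $h_m(J)>0$ and $0\le k\le m$. There is
$\phi_k\in L_2(\mu)$, vanishing outside $J$, such that
\begin{equation}\label{cost}
  \|\phi_k\|^2_{L_2(\mu)}\le\frac{4^m}{h_m(J)}\Big(\frac{k!}{r^k}\Big)^2
\end{equation}
and, for every complex $f\in C^{m+1}(J)$,
\begin{equation}\label{err}
  \Big|f^{(k)}(\xi)-\int_J f\phi_k\,d\mu\Big|
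  \le\frac{r^{m+1-k}}{(m+1-k)!}\,\max_J|f^{(m+1)}|.
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be a real polynomial of degree at most $m$, and let $z$ be complex with
$|z-\xi|\le r$, $P(z)\ne0$. For $x\in J$, the ratio $|P(x)/P(z)|$ is the product of
$|x-w|/|z-w|$ over the roots $w$. If $|w-\xi|\le3r$, such a factor is at least
$|x-{\rm Re}\,w|/(2|J|)$. Otherwise it is at least $\frac12\ge|x-\xi|/(2|J|)$. The
latter bound also serves for the missing factors when $\deg P<m$. Hence
$|P(z)|^2h_m(J)\le4^m\int_JP^2d\mu$.

By Cauchy's inequality, the functional $P\mapsto P^{(k)}(\xi)$ on polynomials of
degree at most $m$ is represented in $L_2(J,\mu)$ by a real polynomial $\phi_k$ of
degree at most $m$ satisfying \eqref{cost}. We extend it by zero.

It suffices to prove \eqref{err} for real $f$: multiply by a unimodular constant
and take the real part. Let $P$ be the orthogonal projection of $f$ in
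$L_2(J,\mu)$ onto polynomials of degree at most $m$, and $g=f-P$. The left side of
\eqref{err} equals $|g^{(k)}(\xi)|$.

We use the classical fact that $g$ has at least $m+1$ zeros in $J$. Indeed,
otherwise let $R$ be the monic polynomial whose roots are the sign changes of $g$.
Then $gR$ has constant sign and $\int_JgR\,d\mu=0$. So $\mu|_J$ is carried by the
zeros of $g$, which contradicts $h_m(J)>0$. By Rolle's theorem $g^{(k)}$ has
$m+1-k$ zeros in $J$. Since $g^{(m+1)}=f^{(m+1)}$, inequality \eqref{herm} applied to
$g^{(k)}$ gives \eqref{err}.
\end{proof}

\subsection{Spectral estimates}

\begin{thm}\label{t:eig}
For every finite measure $\mu$ on $\R$, every admissible weight $q$ and all
$\lambda>0$,
\begin{equation}\label{main}
  c\,V(C\lambda)\le N(\lambda)\le C\,V(c\lambda),
\end{equation}
where $c$ and $C$ depend only on $D$.
\end{thm}

In terms of the non-increasing rearrangement $\sigma^\downarrow$ of $\sigma$, this
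says that $c\,\sigma^\downarrow(Cn)\le\lambda_n\le C\sigma^\downarrow(cn)$ for all
$n\ge1$.

\begin{proof}
A linear change of time multiplies the eigenvalues and the values of $\sigma$ by the
same factor and preserves areas. So we assume $T_0=1$. Fix $\lambda$ and write
$\tau=\tau_\lambda$.

\medskip
{\bf Upper bound.} {\it Step 1: a covering.}
Call $J_n(\xi)$ {\it light of order $n$} if $h_n(J_n(\xi))\le\lambda$. For $x\in\R$
let $n(x)$ be the least order of a light interval containing $x$ in its interior.
It is finite by \eqref{hmon}. The set $B:=\{x:n(x)\ge1\}$ is closed, and it is bounded
because $\mu(J_0(x))\to0$ as $|x|\to\infty$.

Let $x\in B$, $n=n(x)$, and let $J$ be a corresponding light interval. By minimality
of $n$ we have $\tau(\xi)\ge T_{n-1}$ whenever $|\xi-x|<r_{n-1}$. Since
$T_n\le DT_{n-1}$,
\[
  \int_J\tau(\xi)\,d\xi\ge T_{n-1}\min(r_{n-1},r_n)\ge n/D.
\]
The interiors of these intervals cover $B$. Take a minimal finite subcover $(J^i)$,
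with orders $n_i\ge1$. Its multiplicity is at most two, so
\begin{equation}\label{count}
  \sum_in_i\le2D\,V(\lambda).
\end{equation}
Further,
\begin{equation}\label{good}
  \mu(Q\setminus B)\le2\lambda\qquad\text{for every closed unit interval }Q.
\end{equation}
Indeed, $Q\setminus B$ is covered by open intervals of length $2$ and mass at most
$\lambda$. Each of them that meets $Q$ contains an endpoint of $Q$, and those containing a given
endpoint have nested intersections with $Q$.

{\it Step 2: derivatives.} For $\|g\|_2=1$ let
$f(x):=\int e^{-\ii tx}\sqrt{q(t)}\,g(t)\,dt$. Then
$\langle\KK_qg,g\rangle=\int|f|^2d\mu$. By Plancherel's identity,
\begin{equation}\label{der}
  \|f^{(m)}\|_2^2\le2\pi\sup_t\,t^{2m}q(t)\le C^{m+1}T_m^{2m},\qquad m\ge0.
\end{equation}
The last inequality is clear for $|t|\le T_m$. For $T_j<|t|\le T_{j+1}$, $j\ge m$,
it follows from $q(t)\le e^{-j-1}$, from \eqref{doub}, and from
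$\sup_{s>0}(s/(m+1))^{2\gamma m}e^{-s}\le(2\gamma)^{2\gamma m}$.
Summing over the intervals $[k,k+1]$ and using \eqref{good}, \eqref{sob} and
\eqref{der}, we get
\begin{equation}\label{outside}
  \int_{\R\setminus B}|f|^2d\mu\le C\lambda.
\end{equation}

{\it Step 3: imposing zeros.} Split each $J^i$ into $M$ equal closed intervals, where
$M=M(D)$ is chosen below. Let $I$ be one of them and $n=n_i$, so $|I|=2r_n/M$. Take the
minimizing points for $h_n(J^i)$ and move each to the nearest point of $I$. The
resulting $z_1,\dots,z_n\in I$ satisfy
\[
  \int_I\ \prod_{j=1}^n(x-z_j)^2\mu(dx)\le\lambda(2r_n)^{2n}.
\]
Require $f$ to vanish, counting multiplicities, at these points and $n$ more times at
an endpoint of $I$. These are $2n$ continuous linear conditions on $g$. By
\eqref{herm} they imply
\[
  \int_I|f|^2d\mu\le\lambda\,M^{-2n}\,\frac{(2r_n)^{4n}}{((2n)!)^2}\,
  \max_I|f^{(2n)}|^2
  \le\lambda\,C^nM^{-2n}\,T_n^{-4n}\max_I|f^{(2n)}|^2.
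\]
The interiors of the intervals $I$ with a given $n$ overlap at most twice, and
$|I|^{-1}\le MT_n$. Also $T_{2n+1}\le DT_n\le C^n$. Hence \eqref{sob} and \eqref{der}
bound the sum of $\max_I|f^{(2n)}|^2$ over these intervals by $C^nMT_n^{4n}$. Their total
contribution is at most $\lambda C^nM^{1-2n}\le\lambda(C/M)^n$. Take $M\ge2C$, sum over
$n\ge1$ and add \eqref{outside}.

We obtain $\langle\KK_qg,g\rangle\le C\lambda\|g\|_2^2$ on a subspace of codimension at
most $2M\sum n_i$. By the minimax principle and \eqref{count},
$N(C\lambda)\le4MD\,V(\lambda)$.

\medskip
{\bf Lower bound.} {\it Step 1: a smaller weight and a system of test functions.}
Fix $A=A(D)\ge6e$ so large that
\begin{equation}\label{A}
  (m+1)\,T_{m+1}\,(6e/A)^{m+1}\le1/64\qquad\text{for all }m\ge0.
\end{equation}
This is possible since $T_{m+1}\le D(m+2)^\gamma$. Put
\[
  a_k:=\prod_{i=0}^{k-1}\Big(\frac A{T_i}\Big)^2,\qquad
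  W(t):=\sum_{k\ge0}a_kt^{2k}\in[1,\infty],\qquad
  w(t):=\frac{{\bf 1}_{\{t>0\}}}{W(t)}.
\]
If $t>0$ and $T_{k-1}\le t<T_k$ (with $T_{-1}=0$), then $q(t)>e^{-k-1}$ and
$W(t)\ge A^{2k}$. If $t\ge T_k$ for all $k$, then $W(t)=\infty$. Thus $w\le eq$, and the
eigenvalues of $\KK_w$ are at most $e\lambda_n$. Let $\Pi$ be the spectral projection of
$\KK_w$ for the eigenvalues exceeding $\lambda/(32A)$. Then
\begin{equation}\label{Pi}
  {\rm rank}\,\Pi\le N\Big(\frac{\lambda}{32eA}\Big),\qquad
  \|(1-\Pi)\TT_w\|^2\le\frac{\lambda}{32A}.
\end{equation}
Define $\psi_{k,\xi}(t):=\sqrt{a_kw(t)}\,(\ii t)^ke^{\ii t\xi}$. We have
$\sum_k|\psi_{k,\xi}(t)|^2\le1$. Applying Plancherel's identity to each element of an
orthonormal basis in the range of $\Pi$, we get
\begin{equation}\label{bessel}
  \int_\R\ \sum_{k\ge0}\|\Pi\psi_{k,\xi}\|_2^2\,d\xi\le2\pi\,{\rm rank}\,\Pi.
\end{equation}
It remains to prove that the integrand is at least $c\,\tau(\xi)$.

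Fix $\xi$ and $n$ such that $\tau(\xi)=T_n$ and $h_n(J)>\lambda$, where $J=J_n(\xi)$.
Let
\[
  m:=\lfloor n/3\rfloor,\qquad k_*:=\lfloor\delta n\rfloor,
\]
where $\delta=\delta(D)\le1/6$ is chosen in Step 3. For $0<t\le T_{k_*}/(2A)$, each term
of $W(t)$ with $k>k_*$ is at most a quarter of the preceding one. So the terms with
$k\le k_*$ make up at least $3/4$ of $W(t)$, and
\begin{equation}\label{mass}
  \Sigma:=\sum_{k\le k_*}\|\psi_{k,\xi}\|_2^2\ge\frac{3T_{k_*}}{8A}\ge\frac3{8A}.
\end{equation}

{\it Step 2: approximation of the test functions.} For $k\le k_*$ take $\phi_k$ from
Lemma \ref{l:rec}, and put $\rho_k:=\psi_{k,\xi}-\sqrt{a_k}\,\TT_w\phi_k$ and
$j:=m+1-k$. Note that $j\ge(m+1)/2\ge(n+1)/6$. By \eqref{err} with $f(x)=e^{\ii tx}$,
\[
  |\rho_k(t)|^2\le\Big(\frac{r_n^j}{j!}\Big)^2a_k\,t^{2m+2}w(t)
  \le\Big(\frac{6e}A\Big)^{2j}a_{m+1}t^{2m+2}w(t).
\]
Here we used $a_k\le(T_n/A)^{2j}a_{m+1}$ and $r_nT_n=n+1\le6j$. Comparison of $W$ with
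its terms of indices $m+1$ and $m+2$ gives
\[
  \int_0^\infty a_{m+1}t^{2m+2}w(t)\,dt
  \le\int_0^\infty\min\Big\{1,\Big(\frac{T_{m+1}}{At}\Big)^2\Big\}dt=\frac{2T_{m+1}}A.
\]
Therefore, by \eqref{A},
\begin{equation}\label{toterr}
  \sum_{k\le k_*}\|\rho_k\|_2^2\le\frac1{32A}.
\end{equation}

{\it Step 3: the cost of approximation.} By \eqref{hmon}, $h_m(J)>4^{n-m}\lambda$.
By \eqref{doub}, $(i+1)/(T_ir_n)\le D((n+1)/(i+1))^\gamma$ for $i\le n$. Hence
\eqref{cost} yields
\[
  a_k\|\phi_k\|^2\le\frac{4^{2m-n}}\lambda\prod_{i=0}^{k-1}
  \Big(\frac{A(i+1)}{T_ir_n}\Big)^2
  \le\frac{4^{-n/3}}\lambda\,(AD)^{2k}\Big(\frac{(n+1)^k}{k!}\Big)^{2\gamma}.
\]
Use $(n+1)^k/k!\le\eta^{-k}e^{\eta(n+1)}$ with $\eta=1/(20\gamma)$. The right side is
then at most $\lambda^{-1}4^{-n/3}e^{(n+1)/10}C_1^k$, where
$C_1=(AD\eta^{-\gamma})^2\ge2$. Choose $\delta$ so that $C_1^\delta\le e^{1/10}$. We get
\begin{equation}\label{totcost}
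  \sum_{k\le k_*}a_k\|\phi_k\|^2\le\frac2\lambda\,4^{-n/3}e^{(2n+1)/10}\le\frac3\lambda.
\end{equation}

{\it Step 4: conclusion.} By \eqref{Pi} and \eqref{mass}--\eqref{totcost},
\[
  \sum_{k\le k_*}\|(1-\Pi)\psi_{k,\xi}\|_2^2
  \le\frac2{32A}+\frac{2\lambda}{32A}\cdot\frac3\lambda=\frac1{4A}\le\frac23\,\Sigma.
\]
Thus $\sum_k\|\Pi\psi_{k,\xi}\|_2^2\ge\Sigma/3\ge T_{k_*}/(8A)$. Since
$(n+1)/(k_*+1)\le2/\delta$, \eqref{doub} shows that this is at least
$cT_n=c\,\tau(\xi)$. Now \eqref{bessel} and \eqref{Pi} give
$c\,V(\lambda)\le N(\lambda/(32eA))$.
\end{proof}

\section{Gaussian small deviations}\label{s:sd}

\subsection{Weighted $L_2$-norms}

Let $X$ be real and Gaussian, and let $q$ be admissible. For $u\ge0$ and $\eps>0$ put
\begin{align*}
  F(u)&:=\ln\det(1+u\KK_q),&
  \Lambda(\eps)&:=\sup_{u\ge0}\,[F(u)-u\eps^2],\\
  G(u)&:=\int_0^\infty\!\!\int_\R\ln(1+u\sigma(t,\xi))\,d\xi\,dt,&
  \Psi(\eps)&:=\sup_{u\ge0}\,[G(u)-u\eps^2].
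\end{align*}
The functions $F$ and $G$ are the integrals of $N(\lambda)$ and $V(\lambda)$ against
$u\,d\lambda/(1+u\lambda)$, and both are concave and vanish at zero. So Theorem
\ref{t:eig} gives a non-asymptotic Szeg\H o-type formula and its Legendre transform:
\begin{equation}\label{szego}
  F(u)\asymp G(u),\qquad c\,\Psi(C\eps)\le\Lambda(\eps)\le C\,\Psi(c\eps).
\end{equation}

Let $Z=\sqrt q\,X$. Since $\E e^{-u\|Z\|^2_2/2}=e^{-F(u)/2}$, Chebyshev's inequality
gives $\varphi(\eps)\ge\Lambda(\eps)/2$. Conversely, let $u$ be the least non-negative
number with $F'(u)\le2\eps^2$. By concavity $F(u)\ge2u\eps^2$, so
\begin{equation}\label{choice}
  F'(u)\le2\eps^2,\qquad F(u)\le2\Lambda(\eps).
\end{equation}
Let $\widetilde\P$ have density proportional to $e^{-u\|Z\|^2_2/2}$ with respect to $\P$.
Then $\P\ge e^{-F(u)/2}\,\widetilde\P$, and the $\widetilde\P$-mean of $\|Z\|_2^2$ is
$F'(u)$. By Markov's inequality $\varphi(2\eps)\le\Lambda(\eps)+\ln2$. Together with
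\eqref{szego} this proves our main result.

\begin{thm}\label{t:L2}
Let $X$ be any real centered mean-square continuous stationary Gaussian process, and
let $q$ be an admissible weight. Then for all $\eps>0$
\[
  c\,\Psi(C\eps)\le-\ln\P\Big(\int_\R q(t)|X(t)|^2dt\le\eps^2\Big)
  \le C\,\Psi(c\eps)+\ln2,
\]
where $c$ and $C$ depend only on $D$. They are absolute for weights that are
log-concave on $(0,\infty)$.
\end{thm}

The operators $\TT_q\TT_q^*$ and $\TT_q^*\TT_q$ have the same non-zero eigenvalues. For
even $q$, the second one is the covariance operator in $L_2(\mu)$ of the process with
spectral density $q$. Hence the same argument applies with the roles of time and
frequency exchanged.

\begin{thm}\label{t:dual}
Let $Y$ be a real centered stationary Gaussian process whose spectral density $q$ is
admissible, and let $\mu$ be any finite measure on $\R$. Then the bounds of Theorem
\ref{t:L2} hold for $-\ln\P\big(\int|Y(x)|^2\mu(dx)\le\eps^2\big)$.
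\end{thm}

Up to normalization, this includes the covariances $e^{-x^2}$, $1/(1+x^2)$ and
$(\sin x)/x$.

\subsection{Other norms on an interval}

For $q={\bf 1}_{[0,T]}$ it is convenient to use
\[
  \Psi_T(\eps):=\Psi(\sqrt T\eps)
  =T\,\sup_{u\ge0}\Big[\int_\R\ln\big(1+u\mu_T^*(\xi)\big)d\xi-u\eps^2\Big].
\]
The weight in the next theorem needs no regularity.

\begin{thm}\label{t:Lp}
Let $X$ be as in Theorem \ref{t:L2}, $T>0$ and $0<p<\infty$. Let $b\ge0$ be a function
on $[0,T]$ with mean value $1$, and put $\theta:=T^{-1}|\{b\ge1/2\}|>0$. Then for all
$\eps>0$
\[
  c\,\Psi_T(C\eps)\le
  -\ln\P\Big(\frac1T\int_0^Tb(t)|X(t)|^pdt\le\eps^p\Big)
  \le C\,\Psi_T(c\eps)+\ln2,
\]
where $c$ and $C$ depend only on $p$ and $\theta$.
\end{thm}

\begin{proof}
By scaling we may take $T=1$. Let $F$ and $\Lambda$ correspond to $q={\bf 1}_{[0,1]}$,
and denote the middle term by $\varphi_p(\eps)$. In view of \eqref{szego}, it suffices
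to compare $\varphi_p$ with $\Lambda$.

{\it Upper bound.} Take $u$ as in \eqref{choice}. For an interval $I$, let $\P_I$ have
density proportional to $\exp(-\frac u2\int_IX^2)$, and let $v_I(t)$ be the variance of
$X(t)$ under $\P_I$. By Proposition \ref{a:gauss} and stationarity, for $s,t\in[0,1]$,
\[
  v_{[-1,2]}(t)\le v_{[t-s,\,t-s+1]}(t)=v_{[0,1]}(s).
\]
Integration in $s$ gives $v_{[-1,2]}(t)\le F'(u)\le2\eps^2$. By Fischer's inequality
(Proposition \ref{a:det}), $\E\exp(-\frac u2\int_{-1}^2X^2)\ge e^{-3F(u)/2}$. Thus
\begin{equation}\label{tilt}
  \P\ge e^{-3\Lambda(\eps)}\,\P_{[-1,2]},\qquad
  \sup_{0\le t\le1}v_{[-1,2]}(t)\le2\eps^2.
\end{equation}
Under $\P_{[-1,2]}$ the process is centered Gaussian, so Markov's inequality yields
$\varphi_p(C\eps)\le3\Lambda(\eps)+\ln2$.

{\it Lower bound.} Fix $t_1,\dots,t_n\in[0,1]$ with
$\Delta:=\det[K_X(t_i-t_j)]>0$. Then $\Delta=\prod s_j^2$, where $s_j^2$ is the
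conditional variance of $X(t_j)$ given $X(t_i)$, $i<j$. Let $E:=\{b\ge1/2\}$ and
\[
  U_y:=\sum_{j=1}^n{\bf 1}_E(t_j+y)\,|X(t_j+y)/\eps|^p,\qquad y\in[-1,1].
\]
On the event in question, $\frac12\int_{-1}^1U_y\,dy=\frac n2\int_E|X/\eps|^p\le n$.
The conditional density of $X(t_j+y)$ given the preceding values is at most
$1/(\sqrt{2\pi}s_j)$. Successive conditioning therefore gives
\[
  \ln\E e^{-U_y}\le\sum_{j=1}^n{\bf 1}_E(t_j+y)\ln\frac{\kappa_p\eps}{s_j},\qquad
  \kappa_p:=\frac1{\sqrt{2\pi}}\int_\R e^{-|x|^p}dx.
\]
By the inequalities of Chebyshev and H\"older,
\[
  -\varphi_p(\eps)\le n+\ln\E\exp\Big(-\frac12\int_{-1}^1U_y\,dy\Big)
  \le n+\frac12\int_{-1}^1\ln\E e^{-U_y}dy
  \le n+\frac\theta4\ln\frac{(\kappa_p\eps)^{2n}}\Delta.
\]
Hence $\Delta\le(C\eps)^{2n}\exp(4\varphi_p(\eps)/\theta)$, with
$C=\kappa_pe^{2/\theta}$, for all $n$ and all points $t_j$. Substituting this into the
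Fredholm series we get $F(u)\le4\varphi_p(\eps)/\theta+uC^2\eps^2$ for all $u\ge0$.
That is, $\varphi_p(\eps)\ge\frac\theta4\Lambda(C\eps)$.
\end{proof}

For the uniform norm, let $\mathcal N(r)$ be the covering number of $[0,T]$ in the
metric $(\E|X(s)-X(t)|^2)^{1/2}$, and put
\[
  \DD(\eps):=\eps+\int_0^\eps\sqrt{\ln\mathcal N(r)}\,dr,\qquad
  \varphi_\infty(\eps):=-\ln\P\Big(\sup_{[0,T]}|X|\le\eps\Big).
\]

\begin{prop}\label{p:sup}
Suppose $\DD$ is finite and take the continuous version of $X$. Then, with absolute
constants,
\[
  \varphi_\infty(\eps)\ge c\,\Psi_T(C\eps),\qquad
  \varphi_\infty(C\DD(\eps))\le C\,\Psi_T(\eps)+\ln2.
\]
\end{prop}

\begin{proof}
The first bound follows from Theorem \ref{t:Lp} with $p=2$, $b=1$. For the second, take
$T=1$. Passing to $\P_{[-1,2]}$ does not increase the variances of increments. By
\eqref{tilt} and Dudley's bound, the mean of $\sup_{[0,1]}|X|$ under this measure is at
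most $C\DD(\eps)$. Hence $\varphi_\infty(2C\DD(\eps))\le3\Lambda(\eps)+\ln2$. It remains
to use \eqref{szego} and $\DD(a\eps)\le a\DD(\eps)$ for $a\ge1$.
\end{proof}

If $\mu$ has a finite moment of some positive order, then for fixed $T$ we have
$\DD(\eps)=O(\eps\sqrt{\ln(1/\eps)})$. In this case, whenever $\Psi_T$ has power order,
$\varphi_\infty$ has the same order up to a logarithmic factor. Whenever $\Psi_T$ has
the order of a regularly varying function of $\ln(1/\eps)$, we have
$\varphi_\infty\asymp\Psi_T$.

\subsection{Proper complex processes}

A real process has a symmetric spectral measure, but Theorem \ref{t:eig} needs no
symmetry. Theorems \ref{t:L2} and \ref{t:Lp} and Proposition \ref{p:sup} remain true for
proper complex Gaussian processes, that is, when $\E X(s)X(t)\equiv0$. The proofs need
two changes. First, $\E e^{-u\|Z\|_2^2}=e^{-F(u)}$, so $u/2$ is replaced by $u$ in all
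densities. Second, conditional densities on the complex plane are at most
$1/(\pi s_j^2)$. The resulting factor $\min\{1,(C\eps/s_j)^2\}$ is again at most
$C\eps/s_j$.

\section{Examples}\label{s:ex}

Here $X$ is real or proper Gaussian, $\eps$ is small, and $L:=\ln(1/\eps)$. The constants
may now depend on $\mu$ and $q$, unless uniformity is stated.

\subsection{Power-type spectra}

Let $q={\bf 1}_{[0,1]}$ and $\mu_k:=\mu([k,k+1))$. On $[k,k+1)$ we have
$\mu_k\le\mu_1^*\le C\sum_j4^{-|j-k|}\mu_j$ by \eqref{hmon}. Since $\ln(1+x)$ is
subadditive,
\begin{equation}\label{crude}
  \sum_k\ell_k\le G(u)\le C\sum_k(\ell_k+\ell_k^2),\qquad\ell_k:=\ln(1+u\mu_k).
\end{equation}
If the $k$-th largest of the masses is of order $k^{-r}$, $r>1$, then
$G(u)\asymp u^{1/r}$ for large $u$ and $\varphi(\eps)\asymp\eps^{-2/(r-1)}$. This agrees
with \cite{LN}, and the position of the mass is irrelevant. In the remaining examples it
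is the position that decides.

\subsection{Fractal spectra}

We use two simple computations. First, if $\mu([x-r,x+r])\le ar^\alpha$ for all $x$ and
$r$, then
\begin{equation}\label{frost}
  h_n(J)\ge\mu(J)\Big(\frac{\mu(J)}{ea|J|^\alpha}\Big)^{2n/\alpha}.
\end{equation}
Indeed, under the normalized measure $\mu|_J$ the variable $a|x-z|^\alpha/\mu(J)$
stochastically dominates a uniform variable on $[0,1]$. So its logarithm has mean at
least $-1$, and Jensen's inequality gives \eqref{frost}.

\begin{lem}\label{l:log}
Let $g>0$ be non-decreasing on $[1,\infty)$ with $g(2v)\le Cg(v)$. Suppose that
$\sigma\le Cs$ and $V(se^{-v})\asymp g(v)$ for $v\ge C$, where $s>0$. Then for small
$\eps$ both $\Psi$ and $\varphi$, evaluated at $\sqrt{sg(1)}\,\eps$, are of order
$Lg(L)$. The constants and the range of $\eps$ depend only on $D$ and on the constants
in the assumptions.
\end{lem}

\begin{proof}
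For large $v$ we have $G(e^v/s)=\int_\R V(se^{-y})(1+e^{y-v})^{-1}dy\asymp vg(v)$. We must
maximize $G(e^v/s)-g(1)e^{v-2L}$ over $v$. The value at $v=2L$ is at least $cLg(L)$. The
values for $v\le4L$ are at most $CLg(L)$. Those for $v>4L$ are negative, because
$g(v)\le Cv^Cg(1)$. Theorem \ref{t:L2} transfers the result to $\varphi$.
\end{proof}

Let $\mu$ be a probability measure with support $S\subset[-1,1]$, such that
$\mu([x-r,x+r])\asymp r^\alpha$ for $x\in S$, $r\le1$, where $0<\alpha\le1$. The Cantor
measure is an example. The $r$-neighborhood of $S$ has length of order
$r^{1-\alpha}+r$. Let $J$ have center $\xi$ and radius $r$. Then $h_n(J)=0$ if
${\rm dist}(\xi,S)>r$. By \eqref{hmon} for $r\le1$, and by taking all $z_j=0$ for $r>1$,
\[
  h_n(J)\le C\min(r,1)^\alpha\,(2\max(r,1))^{-2n}.
\]
If ${\rm dist}(\xi,S)\le r/2$, then \eqref{frost} gives
\[
  h_n(J)\ge c\min(r,1)^\alpha\,(C\max(r,1))^{-2n}.
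\]
Let $T_0\ge1$ and $s=T_0^{1-\alpha}$. In view of \eqref{doub}, the corresponding upper and
lower bounds for $T_0h_n(J_n(\xi))$ are $Cse^{-cy_n}$ and $cse^{-Cy_n}$, where
$y_n:=(n+1)\ln(2+r_n)$.

\medskip
{\it Long intervals.} Let $q={\bf 1}_{[0,T]}$, $T\ge1$. For large $v$, the largest $n$ with
$y_n\le v$ has order $v$ if $v\le T$, and $v/\ln(ev/T)$ if $v\ge T$. For this $n$ we have
$V(se^{-v})\asymp T(r_n^{1-\alpha}+r_n)$. So we can take $g(v)=T^\alpha v^{1-\alpha}$ for
$v\le T$ and $g(v)=v/\ln(ev/T)$ for $v\ge T$. By Lemma \ref{l:log} and Theorem
\ref{t:Lp}, for each $p<\infty$, {\it uniformly in $T\ge1$ and small $\eps$},
\[
  -\ln\P\Big(\frac1T\int_0^T|X(t)|^pdt\le\eps^p\Big)\asymp
  \begin{cases}
    T^\alpha L^{2-\alpha},&L\le T,\\[1mm]
    L^2/\ln(eL/T),&L\ge T.
  \end{cases}
\]

{\it Stretched exponential weights.} Let $q(t)=e^{-|t|^\beta}$, so that
$T_n=(n+1)^{1/\beta}$. If $\beta\le1$, then $r_n\le1$ and $y_n\asymp n+1$. Summing
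$T_nr_n^{1-\alpha}$ over dyadic values of $n$ gives
$V(e^{-v})\asymp v^{1-\alpha+\alpha/\beta}$. If $\beta>1$, then $y_n\asymp n\ln n$ for
large $n$, and $V(e^{-v})\asymp v/\ln v$. Hence
\[
  \varphi(\eps)\asymp L^{2-\alpha+\alpha/\beta}\quad(\beta\le1),\qquad
  \varphi(\eps)\asymp L^2/\ln L\quad(\beta>1).
\]
By Theorem \ref{t:dual}, these are also the rates in $L_2(\mu)$ for the process with
spectral density $e^{-|t|^\beta}$. For Lebesgue measure on an interval ($\alpha=1$) they
are the rates found in \cite{AILZ}.

\subsection{Accumulating atoms}

Let $q={\bf 1}_{[0,1]}$ and $\mu=\sum_{k\ge1}k^{-2}(\delta_{x_k}+\delta_{-x_k})$, where
$x_k=\exp(-k^\kappa)$, $\kappa>0$. Only $n\ge|\xi|-2$ contribute to $\mu_1^*(\xi)$.
Placing the points $z_j$ at $\pm x_k$, $k\le n/4$, and the remaining ones at zero gives
$h_n(J_n(\xi))\le C\exp(-cn^{1+\kappa})$.

Conversely, take $n=\lceil|\xi|\rceil$, so that $J_n(\xi)\supset[-1,1]$. For any
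$z_1,\dots,z_n$, one of the atoms $x_1,\dots,x_{n+1}$ is at distance at least
$\exp(-Cn^\kappa)$ from all of them. Thus $\ln(1/\mu_1^*(\xi))\asymp|\xi|^{1+\kappa}$ at
infinity, and
\[
  \varphi(\eps)\asymp L^{1+\frac1{1+\kappa}}.
\]
The same rate holds in all $L_p[0,1]$, including $p=\infty$. So every exponent between
$1$ and $2$ occurs, while the masses $\mu_k$ in \eqref{crude} do not depend on $\kappa$.

\subsection{Self-similar processes}

Let $Y$ be any centered $H$-self-similar Gaussian process, $H>0$, mean-square continuous
on $(0,\infty)$. Let $\mu$ be the spectral measure of the stationary process
$X(t)=e^{Ht}Y(e^{-t})$. With $a=2H+1$ we have
$\int_0^1|Y|^2=\int_0^\infty e^{-at}|X(t)|^2dt$. Here $T_n=(n+1)/a$ and $r_n=a$. Hence the
eigenvalues and the $L_2[0,1]$-small deviations of $Y$ are governed, with absolute
constants, by
\[
  V(\lambda)=\frac1a\int_\R\#\big\{n\ge0:\ h_n([\xi-a,\xi+a])>a\lambda\big\}\,d\xi.
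\]
Suppose that $\mu$ has a positive continuous density with
$\ln(1/\mathfrak m(x))\asymp|x|^\kappa$ at infinity. For $|J|=2a$, \eqref{frost} for
Lebesgue measure and \eqref{hmon} give
$c^{n+1}\min_J\mathfrak m\le h_n(J)\le4^{-n}\mu(J)$. So
$V(e^{-v})\asymp v^{1+1/\kappa}$ and $\varphi(\eps)\asymp L^{2+1/\kappa}$. The case
$\kappa=1$ gives the rate $L^3$ obtained in \cite{AGKLS} for a particular family.

\appendix
\section{Appendix}

The following facts are standard. See \cite{DL} for interpolation, \cite{Sim} for
determinants, and \cite{Lif} for Gaussian processes.

\begin{prop}
Let $I$ be a compact interval and $m\ge1$. If a complex function $f\in C^m(I)$ vanishes at
$z_1,\dots,z_m\in I$, counting multiplicities, then
\begin{equation}\label{herm}
  |f(x)|\le\frac{\max_I|f^{(m)}|}{m!}\prod_{j=1}^m|x-z_j|,\qquad x\in I.
\end{equation}
For every $f\in C^1(I)$,
\begin{equation}\label{sob}
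  \max_I|f|^2\le\frac1{|I|}\int_I|f|^2+2\int_I|f|\,|f'|.
\end{equation}
\end{prop}

\begin{prop}\label{a:det}
Let $\KK\ge0$ be an integral operator in $L_2(I)$ with a continuous kernel $K$, and let
$u\ge0$. Then
\[
  \det(1+u\KK)=\sum_{n\ge0}\frac{u^n}{n!}\int_{I^n}\det[K(t_i,t_j)]\,dt_1\dots dt_n.
\]
If $I$ is split into finitely many intervals and $\KK_j$ are the corresponding
compressions of $\KK$, then $\det(1+u\KK)\le\prod_j\det(1+u\KK_j)$
{\rm(}Fischer's inequality{\rm)}.
\end{prop}

\begin{prop}\label{a:gauss}
Let $X$ be a real centered mean-square continuous Gaussian process.

{\bf 1}. Let $u\ge0$ and let $I$ be a compact interval. Under the measure with density
proportional to $\exp(-\frac u2\int_IX^2)$, the process $X$ is centered Gaussian. The
variance of any finite linear combination of its values does not exceed the original
one, and does not increase when $I$ is enlarged.

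{\bf 2}. {\rm(}Dudley's bound.{\rm)} If ${\rm Var}\,X(t)\le\eps^2$ on $[0,T]$, then a
separable version satisfies
$\E\sup_{[0,T]}|X|\le C\big(\eps+\int_0^\eps\sqrt{\ln\mathcal N(r)}\,dr\big)$ with an
absolute constant $C$. If the integral is finite, $X$ has a continuous version on $[0,T]$.
\end{prop}

For part {\bf 1}, represent $X$ through a standard Gaussian sequence. The change of
measure turns the covariance of this sequence into $(1+uR_I)^{-1}$, where $R_I\ge0$ is a
trace class operator increasing with $I$.

\end{document}
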